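\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mL}{\mathcal L}
\newcommand{\mA}{\mathcal A}
\newcommand{\mG}{\mathcal G}
\newcommand{\mE}{\mathcal E}
\newcommand{\mT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}

\title{Irreversible sampling of the critical Ising model\\ with dynamical exponent one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irreversible perturbations never slow down a reversible sampler in terms of spectral gap, asymptotic variance or large deviations. We show that for the critical two-dimensional Ising model they can change the dynamical exponent, and can lower it to the smallest value compatible with locality. The target is the critical Ising measure of an infinite strip of width $n$, restricted to a square. We construct an explicit nearest-neighbor spin-flip dynamics with bounded rates, on the square and two triangles of auxiliary spins, which samples this target exactly. Its spectral gap is $2\sin\frac{\pi}{4n-2}$ and its mixing time is $O(n\log n)$. Every reversible sampler of the same target with bounded local moves needs time of order at least $n^2$, whatever auxiliary variables it uses, and every local sampler needs time of order at least $n$. The gain of a factor $n/\log n$ also holds for the asymptotic variance and for the Donsker--Varadhan rate function.
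\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Monte Carlo sampling, Irreversibility, Ising model, Critical slowing down, Spectral gap, Asymptotic variance, Large deviations

\section{Introduction}\label{S:Intro}

Suppose that averages with respect to a Gibbs measure $\pi$ are to be computed by running a Markov process $X(t)$ that leaves $\pi$ invariant and forming $\frac1t\int_0^tf(X(s))\,ds$. The usual choices of $X(t)$ satisfy detailed balance. Rey-Bellet and Spiliopoulos \cite{RS} proved, in great generality, that adding an antisymmetric operator $\mA$ to a reversible generator $\mL_0$ can only improve the spectral gap, the asymptotic variance and the large deviations rate function. Their results do not say how large the improvement can be, and they list the search for optimal perturbations in concrete cases among the main open questions.

The standard concrete case is the planar Ising model at its critical temperature. If every spin is updated at a bounded rate, a system of side $n$ relaxes in a time of order $n^z$, where $z$ is called the dynamical exponent. For Glauber dynamics, simulations give $z\approx2.17$ \cite{NB}, Lubetzky and Sly \cite{LS} proved a polynomial upper bound, and Masaoka, Soejima and Watanabe \cite{MSW} proved $z\ge2$ by an argument that rests on locality and detailed balance. The question is whether giving up detailed balance, while keeping local moves and the exact Gibbs measure, can lower $z$.

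Irreversibility is known to change the order of the relaxation time for random walks \cite{DHN,CLP}, for convex potentials \cite{CLW,EL}, and for the Ising model on the complete graph and on the line \cite{TCV,SH}. At very low temperature, \cite{DSS} gives a rapidly mixing irreversible dynamics whose invariant law is close to the planar Ising measure. At the critical point in two dimensions the evidence has been negative. Vucelja \cite{V} reports that the liftings tried there appear to affect only the prefactor, and the renormalization group predicts that Glauber scaling is robust against violations of detailed balance \cite{GJH}. We know of no earlier proof that a local sampler of this model has $z<2$.

This paper makes three contributions. First, we construct a sampler with $z=1$ (Theorem \ref{T:local}). It flips one spin at a time, at a bounded rate that depends on that spin and on at most two of its neighbors. Its invariant measure is a nearest-neighbor ferromagnet on a square with a triangular cap attached to two opposite sides. The couplings in the caps are explicit, and the spins in the square have exactly the law of the homogeneous critical model in an infinite strip.

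Second, the caps can be integrated out (Theorem \ref{T:projected}). The result is a perturbation $\mL_0+\mA$ of a Glauber-type dynamics on the square itself. It has the same speed and no auxiliary variables, at the price of non-local rates on one boundary row.

Third, we prove complementary lower bounds for the same target (Theorem \ref{T:lower}). Reversible samplers need time of order at least $n^2$, and local samplers need time of order at least $n$. So the gain is due to irreversibility, and the exponent $1$ is optimal.

Several ingredients come from earlier work. Inside the square our rates are those of K\"unsch's directed dynamics \cite{K}, in the form studied by Godr\`eche, Bray and Pleimling \cite{GB,GP}. That the diagonal transfer matrix commutes with a quantum Ising chain goes back to Stephen and Mittag \cite{SM}; see Igl\'oi and Lajk\'o \cite{IL} for layered couplings. Building a Markov process on a triangular array out of intertwined levels is the idea of Diaconis and Fill \cite{DF} and of Borodin and Ferrari \cite{BF}. We found the couplings in the caps by removing the eigenvalues of a birth and death chain one at a time, in the spirit of Diaconis and Miclo \cite{DM}. The new step is the cap. Heuristically, K\"unsch's dynamics carries the configuration along at unit speed, which on a torus only moves the slow fluctuations around. The cap is a finite, local source that feeds this flow with fresh configurations of exactly the right law.

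The geometry matters: we do not treat the torus or the square with free boundary on all sides. The statement concerns local Markov dynamics, and we make no claim against cluster algorithms or other non-local methods.

Section \ref{S:Model} defines the samplers and states the results. Section \ref{S:Invariance} identifies the invariant measure. Section \ref{S:Convergence} estimates the mixing time and the three criteria of \cite{RS}. Section \ref{S:Lower} contains the lower bounds, and Section \ref{S:Conclusions} lists open questions.

\section{An irreversible perturbation for the critical Ising model}\label{S:Model}

\subsection{The target measure}
We draw the square lattice diagonally. Its sites are the points $x=(u,\ell)\in\Z^2$ with $u+\ell$ even, and $(u,\ell)$ is adjacent to $(u\pm1,\ell\pm1)$. Distances are measured in the sup norm. The sites with a given $\ell$ form \emph{row} $\ell$. The critical coupling $\beta_c$ is defined by $\sinh2\beta_c=1$, and we set $\gamma=\tanh2\beta_c=1/\sqrt2$. We write $\sigma^x$ for the configuration $\sigma$ with the spin at $x$ flipped, and $\nabla_xf(\sigma)=f(\sigma^x)-f(\sigma)$.

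Fix $n\ge3$ and let
\[
\Lambda=\{(u,\ell):\ |u|\le n-1,\ |\ell|\le n-1\}.
\]
The rows of $\Lambda$ have alternately $n$ and $n-1$ sites. Denote the configurations on its $n$ long rows by $\xi_1,\dots,\xi_n$, from bottom to top. Our target $\pi_\Lambda$ is the law of the spins in $\Lambda$ under the critical Ising measure of the infinite strip $\{|u|\le n-1\}$, with free boundary. Let $T$ be the transfer matrix from a long row to a short row. Let $\psi>0$ be the Perron--Frobenius eigenvector of $\mT=TT^{\mathsf t}$, with $\sum_b\psi(b)^2=1$. Then
\begin{equation}\label{target}
\pi_\Lambda(\sigma)\ \propto\ \psi(\xi_1)\,\exp\Big(\beta_c\sum_{xy\subset\Lambda}\sigma_x\sigma_y\Big)\,\psi(\xi_n),
\end{equation}
where the sum is over edges.

\subsection{The caps and the dynamics}
Let
\[
V=\{(u,\ell):\ |u|\le n-1,\ |u|+|\ell|\le2n-2\}.
\]
This is $\Lambda$ together with a lower and an upper \emph{cap}, each with rows of $n-1,n-2,\dots,1$ sites. Call the bottom site $o$ and the top site $o'$. The neighbors of $x$ in $V$ that lie in the row below are its \emph{parents}, and those in the row above are its \emph{children}.

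Two consecutive rows of $V$, with the edges between them, form a path that we call a \emph{zigzag}. It has an odd number $M\le2n-1$ of vertices, written $z_0,\dots,z_{M-1}$ from left to right. Its $k$-th edge joins $z_{k-1}$ to $z_k$. We also regard $\{o\}$ and $\{o'\}$ as zigzags with $M=1$, so that every row belongs to one zigzag below it and one above it. Put
\[
\theta=\frac{\pi}{4n-2},\qquad s_j=\sin(2j\theta),\qquad\lambda=2\sin\theta .
\]
Of the two integers $k$ and $M-k$, let $e(k)$ be the even one and $q(k)$ the odd one. The \emph{speed} $\kappa$ of the zigzag and the coupling $J_k>0$ on its $k$-th edge are defined by
\begin{equation}\label{couplings}
\kappa=\sin(M\theta),\qquad \sinh^2(2J_k)=\frac{s_{e(k)}}{s_{q(k)}},\qquad1\le k\le M-1 .
\end{equation}
We write $\gamma_k=\tanh2J_k$ and $\gamma_0=\gamma_M=0$. For an edge $xy$ we also write $J_{xy}$ and $\gamma_{xy}$. Since $s_j=s_{2n-1-j}$, a zigzag with $M=2n-1$ has $\kappa=1$ and all its couplings equal to $\beta_c$. This covers every edge with an endpoint in $\Lambda$.

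Let
\[
\pi(\sigma)\ \propto\ \exp\Big(\sum_{xy\subset V}J_{xy}\sigma_x\sigma_y\Big),\qquad\sigma\in\{-1,1\}^V .
\]
With $\kappa_x^-$ and $\kappa_x^+$ the speeds of the zigzags below and above the row of $x$, define
\begin{equation}\label{rates}
c_x(\sigma)=\kappa_x^-\prod_{y\text{ parent of }x}(1-\gamma_{xy}\sigma_x\sigma_y),\qquad
c^*_x(\sigma)=\kappa_x^+\prod_{y\text{ child of }x}(1-\gamma_{xy}\sigma_x\sigma_y).
\end{equation}
These rates lie in $(0,4]$. Our sampler is the Markov process with generator
\[
\mL f=\sum_{x\in V}c_x\,\nabla_xf .
\]
We will see that the $c_x^*$ are the rates of its time reversal. Thus $\mL=\mL_0+\mA$, where $\mL_0$ is the reversible dynamics with rates $(c_x+c_x^*)/2$ and $\mA$ is antisymmetric in $L^2(\pi)$.

\begin{example}
For $n=3$ each cap has three sites. The two edges at $o$ and the two edges at $o'$ have $\tanh^22J=(\sqrt5-1)/2$, and all other couplings equal $\beta_c$. The spin at $o$ flips at the constant rate $\sin(\pi/10)$, and the zigzags with three vertices have speed $\sin(3\pi/10)$.
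\end{example}

The second sampler lives on $\{-1,1\}^\Lambda$. Its generator is $\bar\mL f=\sum_{x\in\Lambda}\bar c_x\nabla_xf$, where
\begin{equation}\label{barrates}
\bar c_x=c_x\quad\text{above the bottom row of }\Lambda,\qquad
\bar c_x=a_x\,\frac{\psi(\xi_1^x)}{\psi(\xi_1)}\quad\text{on the bottom row}.
\end{equation}
Here $a_x=1/\sqrt2$ at the two ends of the row and $a_x=1/2$ elsewhere.

\subsection{Criteria of convergence and main results}
Consider for a moment any irreducible generator $\mL$ on a finite set, with invariant law $\pi$ and semigroup $P_t$. Its spectral gap, $\gap(\mL)$, is the minimum of $-\operatorname{Re}\zeta$ over the nonzero eigenvalues $\zeta$. The asymptotic variance and the Donsker--Varadhan rate function are
\[
v(f)=2\int_0^\infty\operatorname{Cov}_\pi(f,P_tf)\,dt,\qquad I(\mu)=\sup_{h>0}\Big(-\int\frac{\mL h}{h}\,d\mu\Big).
\]
We measure them in the worst case, by
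\[
v(\mL)=\sup_{f\text{ nonconstant}}\frac{v(f)}{\Var_\pi(f)},\qquad
\iota(\mL)=\inf_{\mu\ne\pi}\frac{I(\mu)}{\Var_\pi\big(\sqrt{d\mu/d\pi}\big)} .
\]
The spectral gap of an irreversible process need not control its behavior at finite times, so we also use
\[
\tmix=\inf\Big\{t:\max_{\sigma,\sigma'}\|P_t(\sigma,\cdot)-P_t(\sigma',\cdot)\|_{TV}\le\tfrac14\Big\},\qquad
\trel=\inf\big\{t:\|P_t-\pi\|_{L^2(\pi)\to L^2(\pi)}\le\tfrac12\big\}.
\]

\begin{theorem}\label{T:local}
Let $n\ge3$ and $t_n=120\,n\,(3+2\log_2n)$. The unique invariant measure of the dynamics \eqref{rates} is $\pi$, and its marginal on $\Lambda$ is $\pi_\Lambda$. Moreover
\begin{equation}\label{main}
\gap(\mL)=2\sin\frac{\pi}{4n-2},\qquad\tmix(\mL)\le t_n,\qquad v(\mL)\le8t_n,\qquad\iota(\mL)\ge\frac1{4t_n}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:projected}
The rates \eqref{barrates} lie in $[\frac1{12},3]$. The unique invariant measure of $\bar\mL$ is $\pi_\Lambda$, and \eqref{main} holds with $\bar\mL$ in place of $\mL$.
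\end{theorem}

The lower bounds apply to the following classes of competitors.

\begin{definition}
A \emph{sampler} is an irreducible continuous-time Markov chain on a finite set, together with a map from this set to $\{-1,1\}^\Lambda$ that sends the invariant law to $\pi_\Lambda$. Let $R\ge1$ be an integer.
\begin{enumerate}
\item The sampler has \emph{$R$-bounded moves} if the spins changed by any one transition form a set of diameter at most $R$, and if from every state each spin changes at total rate at most $R$. No other condition is placed on the rates or on the auxiliary variables.
\item The sampler is \emph{$R$-local} if its state space is a product $\prod_{x\in W}S_x$ over a finite set of sites $W\supset\Lambda$, the spin at $x\in\Lambda$ is a function of the coordinate at $x$, and the generator is a sum $\sum_{x\in W}\mL_x$. Here each $\mL_x$ is a generator with total jump rate at most $R$ that reads and changes only the coordinates within distance $R$ of $x$.
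\end{enumerate}
\end{definition}

Both $\mL$ and $\bar\mL$ have $4$-bounded moves, and $\mL$ is $4$-local.

\begin{theorem}\label{T:lower}
There are constants $C_R$ and $n_R$, depending only on $R$, such that the following hold.
\begin{enumerate}
\item Every reversible sampler with $R$-bounded moves has
\[
\gap\le\frac{C_R}{n^2},\qquad\tmix\ge\frac{n^2}{C_R},\qquad v\ge\frac{n^2}{C_R},\qquad\iota\le\frac{C_R}{n^2}.
\]
\item For $n\ge n_R$, every $R$-local sampler, reversible or not, has $\trel\ge n/C_R$ and $\tmix\ge n/C_R$.
\end{enumerate}
\end{theorem}

Part (1) applies to heat-bath Glauber dynamics for $\pi_\Lambda$ or for $\pi$, to the symmetric parts of $\mL$ and $\bar\mL$, and to all their reversible perturbations with bounded moves. By part (2), the mixing time of $\mL$ is within a factor $O(\log n)$ of the best possible among local samplers.

\section{The invariant measure}\label{S:Invariance}

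Each zigzag assigns a number to each of its vertices, and to each pair of its vertices that are consecutive in a row:
\begin{equation}\label{ad}
a(z_k)=\kappa\sqrt{(1-\gamma_k^2)(1-\gamma_{k+1}^2)}\quad(0\le k\le M-1),\qquad
d(z_{k-1},z_{k+1})=\kappa\gamma_k\gamma_{k+1}\quad(1\le k\le M-2).
\end{equation}
The couplings \eqref{couplings} were chosen to make the next lemma true.

\begin{lemma}{\bf[Matching].}\label{L:matching}
The two zigzags that contain a given row assign the same numbers $a$ and $d$ to it.
\end{lemma}

\begin{proof}
For a row of $\Lambda$ the two zigzags are mirror images, and there is nothing to prove. A row of a cap, with $m\le n-1$ sites, consists of the even vertices of a zigzag with $M=2m-1$ vertices. It also consists of the odd vertices of a zigzag with $M+2$ vertices.

Let $w_j=2\cos(j\theta)$. In any zigzag with $M$ vertices we have $s_k+s_{M-k}=\kappa\,w_{M-2k}$, and hence
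\begin{equation}\label{kg}
\kappa\gamma_k^2=\frac{s_{e(k)}}{w_{M-2k}},\qquad\kappa(1-\gamma_k^2)=\frac{s_{q(k)}}{w_{M-2k}} .
\end{equation}
This holds for $1\le k\le M-1$, and also for $k=0,M$ when $M<2n-1$.

Number the sites of the row by $i=0,\dots,m-1$. In the first zigzag, $a$ at site $i$ is computed from $k=2i,2i+1$, and $d$ at the pair $(i,i+1)$ from $k=2i+1,2i+2$. In the second zigzag each $k$ is larger by $1$ and $M$ is larger by $2$. In both cases \eqref{kg} gives
\[
a_i^2=\frac{s_{2i+1}\,s_{M-2i}}{w_{M-4i}\,w_{M-4i-2}},\qquad
d_{i,i+1}^2=\frac{s_{2i+2}\,s_{M-2i-1}}{w_{M-4i-2}\,w_{M-4i-4}} .\qedhere
\]
\end{proof}

We can therefore write $a_x$ without ambiguity, and this agrees with \eqref{barrates}. For the configuration $b$ on row $\ell$ we set $D_\ell(b)=\sum_id_{i,i+1}b_ib_{i+1}$.

\begin{lemma}{\bf[Invariance].}\label{L:invariance}
The measure $\pi$ is invariant for $\mL$, and the adjoint of $\mL$ in $L^2(\pi)$ is $\mL^*=\sum_xc_x^*\nabla_x$.
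\end{lemma}

\begin{proof}
For $\eta=\pm1$ we have $1-\eta\tanh2J=\sqrt{1-\tanh^22J}\;e^{-2J\eta}$. By Lemma \ref{L:matching},
\begin{equation}\label{exprates}
c_x=a_x\exp\Big(-2\sigma_x\sum_{y\text{ parent}}J_{xy}\sigma_y\Big),\qquad
c^*_x=a_x\exp\Big(-2\sigma_x\sum_{y\text{ child}}J_{xy}\sigma_y\Big),
\end{equation}
with the same prefactor. Hence $\pi(\sigma^x)c_x(\sigma^x)=\pi(\sigma)c_x^*(\sigma)$. Both assertions will follow once we show that $\sum_xc_x=\sum_xc_x^*$.

Consider the zigzag formed by rows $\ell$ and $\ell+1$, which have $m_\ell$ and $m_{\ell+1}$ sites. Let $H=\sum\gamma_{xy}\sigma_x\sigma_y$, summed over its edges. Two consecutive sites of either row have exactly one common neighbor in the zigzag. Expanding the products in \eqref{rates} gives
\[
\sum_{x\in\text{row }\ell+1}c_x=\kappa(m_{\ell+1}-H)+D_\ell,\qquad
\sum_{x\in\text{row }\ell}c^*_x=\kappa(m_\ell-H)+D_{\ell+1}.
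\]
With $\delta_\ell=\kappa(m_{\ell+1}-m_\ell)$ we obtain
\begin{equation}\label{telescope}
\sum_{x\in\text{row }\ell+1}c_x+D_{\ell+1}=\sum_{x\in\text{row }\ell}c_x^*+D_\ell+\delta_\ell .
\end{equation}
Now sum over $\ell$. The terms $D_\ell$ telescope, and they vanish on the two extreme rows. The constants $\delta_\ell$ cancel under the reflection $\ell\mapsto-\ell$ of $V$. The two rates not yet counted are $c_o$ and $c^*_{o'}$, and both equal $\sin\theta$.
\end{proof}

For functions of the configuration on row $\ell$, define the symmetric matrix
\[
(Q_\ell f)(b)=\sum_{x\in\text{row }\ell}a_xf(b^x)+D_\ell(b)f(b).
\]
Let $T_\ell(b,b')$ be the Boltzmann weight of the edges between rows $\ell$ and $\ell+1$. By \eqref{exprates}, the two sides of \eqref{telescope} are $(T_\ell Q_{\ell+1})(b,b')/T_\ell(b,b')$ and $((Q_\ell+\delta_\ell)T_\ell)(b,b')/T_\ell(b,b')$. Thus
\begin{equation}\label{intertwine}
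T_\ell\,Q_{\ell+1}=(Q_\ell+\delta_\ell)\,T_\ell .
\end{equation}
All long rows of $\Lambda$ have the same matrix, which we call $Q$. Applying \eqref{intertwine} twice shows that $Q$ commutes with $\mT$. Let $E$ be the largest eigenvalue of $Q$. From now on, $\E$ applied to a function of the spins denotes expectation under $\pi$.

\begin{lemma}{\bf[The marginal on the square].}\label{L:marginal}
We have $Q\psi=E\psi$, and the marginal of $\pi$ on $\Lambda$ is $\pi_\Lambda$. The function $f_o(b)=\E[\sigma_o\mid\xi_1=b]$ satisfies $Q(\psi f_o)=(E-\lambda)\psi f_o$. For every site $x$ of the $k$-th long row,
\begin{equation}\label{g}
g_x(\xi_k):=a_x\frac{\psi(\xi_k^x)}{\psi(\xi_k)}=\E[c_x\mid\xi_k]=\E[c_x^*\mid\xi_k]\in\big[\tfrac1{12},3\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_\ell(b)$ be the partition function of the rows up to $\ell$, given the configuration $b$ on row $\ell$. Let $Y_\ell(b)$ be the same sum with the factor $\sigma_o$ inserted. As row vectors, $Z_{\ell+1}=Z_\ell T_\ell$ and $Y_{\ell+1}=Y_\ell T_\ell$. On the bottom row $\{o\}$ they are the functions $1$ and $\sigma_o$, which are eigenvectors of the matrix of that row with eigenvalues $\sin\theta$ and $-\sin\theta$. By \eqref{intertwine} and induction, there are numbers $E_\ell$ such that
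\[
Z_\ell Q_\ell=E_\ell Z_\ell,\qquad Y_\ell Q_\ell=(E_\ell-\lambda)Y_\ell .
\]
The matrix $Q$ is irreducible with nonnegative off-diagonal entries. It therefore has only one positive eigenvector up to scaling, and the eigenvalue is $E$. So the vectors $Z_\ell$ on the long rows of $\Lambda$ are all proportional. Since $Z_{\ell+2}=Z_\ell\mT$ for two successive long rows, they are multiples of $\psi$.

Thus summing out the lower cap produces the factor $\psi(\xi_1)$. By symmetry the upper cap produces $\psi(\xi_n)$, which gives \eqref{target}. The claim on $f_o$ follows because $f_o=Y_\ell/Z_\ell$ on the first long row.

Finally, if $x$ is in row $\ell$ then $c_x=a_xT_{\ell-1}(b',b^x)/T_{\ell-1}(b',b)$, where $b'$ and $b$ are the configurations on rows $\ell-1$ and $\ell$. Averaging over $b'$ given $b$ yields $a_xZ_\ell(b^x)/Z_\ell(b)$. The argument for $c_x^*$ is symmetric. For $x\in\Lambda$ both rates lie in $[(1-\gamma)^2,(1+\gamma)^2]\subset[\frac1{12},3]$.
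\end{proof}

Under $\pi_\Lambda$ the sequence $\xi_1,\dots,\xi_n$ is a stationary reversible Markov chain. Its invariant law is $\nu=\psi^2$, and its kernel $K(b,b')$ is proportional to $\mT(b,b')\psi(b')/\psi(b)$. We will also use the generator
\begin{equation}\label{G}
\mG f=\psi^{-1}(Q-E)(\psi f)=\sum_xg_x\nabla_xf
\end{equation}
on a single long row. The operators $K$ and $\mG$ are self-adjoint in $L^2(\nu)$ and they commute. By Lemma \ref{L:marginal}, $\mG f_o=-\lambda f_o$. Let $\chi(b)$ denote the leftmost spin of $b$. Two-point functions of a ferromagnet on a connected graph are positive, so
\begin{equation}\label{overlap}
\langle f_o,\chi\rangle_\nu=\E[\sigma_o\,\chi(\xi_1)]>0 .
\end{equation}
In particular $f_o\ne0$, and $-\lambda$ is an eigenvalue of $\mG$.

\section{Convergence of the irreversible samplers}\label{S:Convergence}

\subsection{Mixing time}
The rate $c_x$ involves only $x$ and its parents. Once two copies of the process agree at all ancestors of $x$, they can be made to agree at $x$ after an exponential time. We first bound the rate of this time.

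Let $c_x^+$ and $c_x^-$ be the values of $c_x$ when $\sigma_x=-1$ and $\sigma_x=+1$. They depend only on the parents of $x$. Let $r_x$ be the minimum of $c_x^++c_x^-$ over the spins of the parents. Then $r_x=2\kappa_x^-(1-\gamma_{xy}\gamma_{xy'})$ if $x$ has two parents $y,y'$, and $r_x=2\kappa_x^-$ otherwise.

\begin{lemma}{\bf[Refreshment rates].}\label{L:refresh}
If $x$ lies in a row with $m$ sites, then $r_x\ge m/(3n)$ and $r_x\ge\lambda$.
\end{lemma}

\begin{proof}
For $1\le j\le2n-2$ we have $s_j\ge s_1$, and therefore $s_{j\pm1}\le s_j+s_1\le2s_j$. Consider two consecutive edges $k,k+1$ of a zigzag, and let $S=\sinh2J_k$ and $S'=\sinh2J_{k+1}$. The integers $e(k)$ and $q(k+1)$ differ by one, and so do $e(k+1)$ and $q(k)$. Hence $SS'\le2$, and
\[
\gamma_k\gamma_{k+1}=\frac{SS'}{\sqrt{(1+S^2)(1+S'^2)}}\le\frac{SS'}{1+SS'}\le\frac23 .
\]
So $r_x\ge\frac23\sin(M\theta)$, where $M\ge m$ is the size of the zigzag below $x$. Since $M\theta\le\pi/2$, we have $\sin(M\theta)\ge M/(2n-1)$. This gives the first bound.

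The second bound is clear if $x$ has at most one parent. Suppose it has two. If $M=3$, then $\gamma_1=\gamma_2$ and \eqref{kg} gives $r_x=2s_1/w_1=\lambda$. If $M\ge5$, then $r_x\ge\frac23\sin5\theta\ge\lambda$, because $\sin5\theta/\sin\theta=1+2\cos2\theta+2\cos4\theta\ge3$ for $\theta\le\pi/10$.
\end{proof}

\begin{lemma}{\bf[Coupling].}\label{L:coupling}
The processes with generator $\mL$ started from all initial configurations can be coupled so that they agree from a random time $\tau$ on. This time satisfies $\E\tau\le t_n/4$, and $\E e^{\alpha\tau}<\infty$ for all $\alpha<\lambda$.
\end{lemma}

\begin{proof}
Attach to each site $x$ an independent Poisson process of points $(t,p,p')$ in $[0,\infty)\times[0,4]\times[0,1]$, with unit intensity. At such a point, if $p\le c_x^++c_x^-$, set $\sigma_x=+1$ when $p'\le c_x^+/(c_x^++c_x^-)$ and $\sigma_x=-1$ otherwise. If $p>c_x^++c_x^-$, do nothing. This realizes $\mL$ for every initial configuration, and the rule does not look at the current value of $\sigma_x$.

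Define $\tau_x$ row by row as the time of the first point at $x$ with $p\le r_x$ after time $\max_y\tau_y$. Here $y$ runs over the parents of $x$, and the maximum is $0$ for $x=o$. By induction, all copies agree at $x$ from time $\tau_x$ on. The increments $\omega_x=\tau_x-\max_y\tau_y$ are independent exponential variables with rates $r_x$, since the times $\tau_y$ depend only on the Poisson processes of lower rows. Therefore
\[
\tau:=\max_x\tau_x=\max_\Gamma\sum_{x\in\Gamma}\omega_x,
\]
where $\Gamma$ runs over the upward paths from $o$ to $o'$. The bound $\tau\le\sum_x\omega_x$ and Lemma \ref{L:refresh} give the exponential moments.

To estimate $\E\tau$, split $V$ into blocks of consecutive rows. In each cap, and for $b=1,2,4,\dots$, the rows with at least $b$ and fewer than $2b$ sites form a block. The square $\Lambda$ is one more block, with $b=n-1$. There are at most $3+2\log_2n$ blocks. A block with parameter $b$ has at most $3b$ rows, each with between $b$ and $2b$ sites. So it is crossed by at most $2b\cdot2^{3b}\le2^{4b}$ upward paths.

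With $\alpha=b/(6n)$, Lemma \ref{L:refresh} gives $\E e^{\alpha\omega_x}\le2$ throughout the block. If $\Theta$ is the largest weight of a path crossing the block, then $\E e^{\alpha\Theta}\le2^{4b}\cdot2^{3b}$. By Jensen's inequality, $\E\Theta\le42\,n\log2\le30n$. Summing over the blocks gives $\E\tau\le30n(3+2\log_2n)=t_n/4$.
\end{proof}

Write $\osc f=\max_{\sigma,\sigma'}|f(\sigma)-f(\sigma')|$. The coupling shows that
\begin{equation}\label{osc}
\osc(e^{t\mL}f)\le\PP(\tau>t)\,\osc f .
\end{equation}
Markov's inequality then gives $\tmix(\mL)\le t_n$.

\subsection{Spectral gap}
By \eqref{osc} and Lemma \ref{L:coupling}, $\osc(e^{t\mL}f)=O(e^{-\alpha t})$ for every $\alpha<\lambda$. An eigenfunction with nonzero eigenvalue is nonconstant, so $\gap(\mL)\ge\lambda$. The spin at $o$ flips at the constant rate $\sin\theta$, so $\mL\sigma_o=-\lambda\sigma_o$. Hence $\gap(\mL)=\lambda$.

\subsection{Asymptotic variance and large deviations}
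The remaining two criteria are controlled by the mixing time through standard inequalities, whose proof we include.

\begin{lemma}{\bf[Comparison of the criteria].}\label{L:criteria}
Every irreducible generator on a finite set satisfies
\[
\trel\le2\tmix,\qquad v\le4\trel,\qquad\iota\ge\frac1{2\trel}.
\]
\end{lemma}

\begin{proof}
The total variation distance that defines $\tmix$ is submultiplicative, so it is at most $1/16$ at $t=2\tmix$. At that time $P_t-\pi$ has norm at most $1/8$ on $L^\infty$ and at most $2$ on $L^1(\pi)$. By the Riesz--Thorin theorem its norm on $L^2(\pi)$ is at most $1/2$.

Next, $\|P_t-\pi\|\le2^{-\lfloor t/\trel\rfloor}$ on $L^2(\pi)$. Integrating over $t$ gives $v\le4\trel$.

For the last inequality, suppose that $\mu$ has full support, and let $h=\sqrt{d\mu/d\pi}$ and $t=\trel$. The definition of $I$ gives $\frac{d}{ds}\int\log P_sh\,d\mu\ge-I(\mu)$. By Jensen's inequality,
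\[
t\,I(\mu)\ge-\int\log\frac{P_th}{h}\,d\mu\ge-\log\langle h,P_th\rangle_\pi\ge1-\langle h,P_th\rangle_\pi\ge\frac12\Var_\pi(h).
\]
For general $\mu$, apply this to $(1-\varepsilon)\mu+\varepsilon\pi$, use the convexity of $I$ and $I(\pi)=0$, and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
The rates are positive, so $\mL$ is irreducible. Lemmas \ref{L:invariance} and \ref{L:marginal} identify its invariant measure and the marginal on $\Lambda$. The mixing time and the gap were found above, and Lemma \ref{L:criteria} gives the rest of \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:projected}]
The bounds on the rates follow from \eqref{g}. Let $\Pi f=\E[f\mid\sigma_\Lambda]$. By \eqref{g} and the Markov property of $\pi$, we have $\bar c_x=\Pi c_x$. So $\bar\mL=\Pi\mL$ on functions of $\sigma_\Lambda$, and $\pi_\Lambda$ is invariant for $\bar\mL$.

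Let $\mathcal F$ be the space of functions of the spins in $\Lambda$ and in the lower cap. It is preserved by $\mL$. Take $f\in\mathcal F$ and a function $h$ of $\sigma_\Lambda$. By Lemma \ref{L:invariance}, $\mL^*h$ depends only on the spins in $\Lambda$ and in the upper cap. The two caps are independent given $\sigma_\Lambda$, so
\[
\langle h,\mL f\rangle_\pi=\langle\mL^*h,f\rangle_\pi=\langle\mL^*h,\Pi f\rangle_\pi=\langle h,\bar\mL\,\Pi f\rangle_\pi .
\]
Thus $\Pi\mL=\bar\mL\Pi$ on $\mathcal F$, an intertwining of the type considered in \cite{RP}. It follows that $e^{t\bar\mL}f=\Pi e^{t\mL}f$ for every function $f$ of $\sigma_\Lambda$.

Since $\Pi$ does not increase oscillations, \eqref{osc} holds for $\bar\mL$. Therefore $\tmix(\bar\mL)\le t_n$ and $\gap(\bar\mL)\ge\lambda$. On functions of $\xi_1$ the generator $\bar\mL$ coincides with $\mG$, which has the eigenvalue $-\lambda$. So $\gap(\bar\mL)=\lambda$, and Lemma \ref{L:criteria} completes the proof.
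\end{proof}

\section{Lower bounds for reversible and for local samplers}\label{S:Lower}

Both parts of Theorem \ref{T:lower} use one observable of a single row. It is insensitive to individual spins, yet it stays correlated across the whole square.

\begin{lemma}{\bf[A slow observable].}\label{L:slow}
There is a real function $\varphi$ on $\{-1,1\}^n$ with $\nu(\varphi)=0$ and $\nu(\varphi^2)=1$ such that
\[
\sum_x\nu\big((\nabla_x\varphi)^2\big)\le\frac{48}{n},\qquad
\E[\varphi(\xi_j)\varphi(\xi_k)]\ge e^{-2}\quad\text{for all }1\le j,k\le n .
\]
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the leftmost sites of the first two long rows. Each has a single child, which we call $y$ and $y'$ respectively. The neighbors of $x'$ are exactly $y$ and $y'$. Since $c_x^*=1-\gamma\sigma_x\sigma_y$, formulas \eqref{g} and \eqref{G} give
\[
(\mG\chi)(\xi_1)=-2\,\E[\sigma_xc_x^*\mid\xi_1]=-2\chi(\xi_1)+2\gamma\,\E[\sigma_y\mid\xi_1].
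\]
So the function $h=(2+\mG)\chi$ satisfies $h(\xi_1)=2\gamma\,\E[\sigma_y\mid\xi_1]$. In the same way, $h(\xi_2)=2\gamma\,\E[\sigma_{y'}\mid\xi_2]$.

Given all other spins, the mean of $\sigma_{x'}$ is $\tanh(\beta_c(\sigma_y+\sigma_{y'}))=\frac\gamma2(\sigma_y+\sigma_{y'})$. Conditioning on $\xi_1$ and using the Markov property, we get $4K\chi=h+Kh$. Equivalently,
\begin{equation}\label{cayley}
K(2-\mG)\chi=(2+\mG)\chi .
\end{equation}

Let $\varphi$ be the normalized orthogonal projection of $\chi$ onto $\ker(\mG+\lambda)$. The projection is nonzero by \eqref{overlap}, and $\nu(\varphi)=0$ because $\lambda\ne0$. Since $K$ commutes with $\mG$, projecting \eqref{cayley} gives
\[
K\varphi=\rho\varphi,\qquad\rho=\frac{2-\lambda}{2+\lambda}=\frac{1-\sin\theta}{1+\sin\theta}.
\]
Now $\theta\le\frac{\pi}{4(n-1)}$, so $\log(1/\rho)\le2\tan\theta\le\frac2{n-1}$ by convexity of the tangent. Therefore $\E[\varphi(\xi_j)\varphi(\xi_k)]=\rho^{|j-k|}\ge e^{-2}$.

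Finally, by \eqref{g},
\[
\lambda=-\langle\varphi,\mG\varphi\rangle_\nu=\frac12\sum_x\nu\big(g_x(\nabla_x\varphi)^2\big)\ge\frac1{24}\sum_x\nu\big((\nabla_x\varphi)^2\big),
\]
and $\lambda\le\pi/(2n-1)\le2/n$.
\end{proof}

Flipping a spin of $\Lambda$ changes $\pi$ by a factor of at most $e^{8\beta_c}$. The same is then true for its marginals $\pi_\Lambda$ and $\nu$. We use this fact in both proofs below, where $C_R$ may change from line to line.

\begin{proof}[Proof of Theorem \ref{T:lower}, part (1)]
Let $F=\sum_{k=1}^n\varphi(\xi_k)$. By Lemma \ref{L:slow},
\begin{equation}\label{F}
\Var(F)\ge e^{-2}n^2,\qquad\sum_{x\in\Lambda}\E\big[(\nabla_xF)^2\big]\le48 .
\end{equation}
Regard $F$ as a function on the state space of the sampler, and let $\mE$ be the Dirichlet form of the sampler. A transition that changes the spin at $x$ changes no spin outside the ball $B_x$ of radius $R$ around $x$. Hence
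\[
\mE(F)\le\frac R2\sum_{x\in\Lambda}\E\Big[\max_{\sigma'=\sigma\text{ off }B_x}\big(F(\sigma')-F(\sigma)\big)^2\Big].
\]
Write each difference as a sum of at most $(2R+1)^2$ single flips in $B_x$. Each intermediate configuration has probability at least $\pi_\Lambda(\sigma)/C_R$. So the $x$-th term is at most $C_R\sum_{y\in B_x\cap\Lambda}\E[(\nabla_yF)^2]$. By \eqref{F}, $\mE(F)\le C_R$ and
\[
\mE(F)/\Var(F)\le C_R/n^2 .
\]

For a reversible chain this ratio is an upper bound for the gap. Also $\trel=\log2/\gap$, so Lemma \ref{L:criteria} gives the bound on $\tmix$. The spectral theorem and the Cauchy--Schwarz inequality give $v(F)\ge2\Var(F)^2/\mE(F)$, which is the bound on $v$. Lastly, in the reversible case $I(\mu)=\mE(h)$, where $h^2$ is the density of $\mu$ with respect to the invariant law \cite{DV}. Taking $h$ proportional to $1+\varepsilon F$ with $\varepsilon$ small gives $\iota\le\mE(F)/\Var(F)$.
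\end{proof}

The test function $F$ involves only the spins in $\Lambda$, so the slowness of reversible samplers is visible in the target variables themselves.

\begin{proof}[Proof of Theorem \ref{T:lower}, part (2)]
Realize the sampler with independent Poisson clocks of rate $R$ at the sites of $W$, each ring carrying an independent mark. A ring at $x$ reads and updates the coordinates within distance $R$ of $x$.

Let $k=\lfloor(n-2)/(2R)\rfloor$ and $t=\varepsilon k$, with $\varepsilon$ to be chosen. A \emph{chain} from a site $x_0$ is a sequence of $k$ rings, at decreasing times in $[0,t]$ and at sites $x_1,\dots,x_k$ with $|x_{j}-x_{j-1}|\le2R$ for all $j$. If there is no chain from $x_0$, then the coordinate at $x_0$ at time $t$ is determined by the initial state and by the rings within distance $2Rk\le n-2$ of $x_0$. The absence of a chain is determined by the same rings. The expected number of chains starting from the bottom or the top row of $\Lambda$ is at most
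\[
p=2n\,\frac{\big((4R+1)^2Rt\big)^k}{k!}\le2n\big(e(4R+1)^2R\,\varepsilon\big)^k .
\]

Let $f=\varphi(\xi_1)$ and $f'=\varphi(\xi_n)$. The two rows are at distance $2n-2$, so the two sets of rings involved are disjoint. From any initial state we thus have
\[
|P_t(ff')-P_tf\cdot P_tf'|\le2p\,\|\varphi\|_\infty^2 .
\]
Moreover $\|\varphi\|_\infty^2\le1/\min_b\nu(b)\le(2e^{8\beta_c})^n$. We can therefore choose $\varepsilon=\varepsilon(R)>0$ so that the right side is at most $1/20$ for all $n\ge n_R$. Averaging over the invariant law and using Lemma \ref{L:slow}, we get
\[
e^{-2}\le\E[ff']\le\|P_tf\|_2\,\|P_tf'\|_2+\tfrac1{20}.
\]
If $t\ge2\trel$, the right side is at most $\frac1{16}+\frac1{20}<e^{-2}$, a contradiction. So $\trel\ge\varepsilon k/2\ge n/C_R$. Lemma \ref{L:criteria} gives the bound on $\tmix$.
\end{proof}

\section{Conclusions}\label{S:Conclusions}

For the critical Ising model in a strip, an explicit irreversible perturbation of a nearest-neighbor spin-flip dynamics gains a factor of order at least $n/\log n$ over every reversible sampler with bounded local moves. The gain holds for the spectral gap, the mixing time, and the worst-case asymptotic variance and large deviations rate function. The resulting dynamical exponent $z=1$ cannot be improved by any local sampler.

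Three questions remain open. Our bounds on the mixing time differ by a factor $\log n$, which comes from the $\log n$ scales in the caps, and we do not know whether another local sampler can remove it. The construction uses the freedom to choose the boundary condition at the two ends of the square, and it would be interesting to know whether $z<2$ is attainable on the torus. Finally, Lemma \ref{L:matching} is special to the Ising model, and it is natural to ask whether the critical Potts models admit similar caps.

\end{document}
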